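\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\renewcommand{\d}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{Computational hardness of geometric $q$-TASEP, geometric $q$-PushTASEP, $q$-PushASEP and the KPZ equation with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
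TASEP is solved by a Fredholm determinant for every initial condition, whereas for its $q$-deformations and for the KPZ equation such formulas are known only for special initial conditions. We prove that there is an obstruction. For every rational $q\in(0,1)$, the law of one particle in the homogeneous geometric $q$-TASEP, geometric $q$-PushTASEP and $q$-PushASEP is \#P-hard to compute, already for initial data close to the step. The one-point Laplace transform of the KPZ equation is \#P-hard at any fixed rational time, already for small smooth perturbations of any given profile. Unless $\mathrm{FP}=\#\mathrm P$, none of these models has an efficiently computable Fredholm determinant or Pfaffian formula for general initial data.
\end{abstract}

\section{Introduction}

Among the models of the Kardar--Parisi--Zhang (KPZ) universality class, the totally asymmetric simple exclusion process (TASEP) stands out because it can be solved from any initial condition. Its transition probabilities are determinants~\cite{Sch97}. Matetski, Quastel and Remenik~\cite{MQR21} expressed the distribution of its particles as a Fredholm determinant in which the initial condition enters through a random walk hitting problem. The scaling limit of their formula defines the KPZ fixed point. Their solution extends to the PushASEP~\cite{NQR20} and to discrete time models with blocking and pushing~\cite{MR23}.

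These particle systems have integrable $q$-deformations: the $q$-TASEP~\cite{BC14,BCS14}, its geometric version~\cite{BC15}, the $q$-PushASEP~\cite{CP15} and the geometric $q$-PushTASEP~\cite{MP17}. For the step initial condition, the $q$-Laplace transform of a particle position is again a Fredholm determinant. This led to Tracy--Widom limits for the $q$-TASEP in~\cite{FV15} and for the other three models in the work of Vet\H o~\cite{Vet22}, which is our starting point. The formulas allow the \emph{rates} of the particles to be perturbed, which in~\cite{Vet22} produces the Baik--Ben Arous--P\'ech\'e transition. No comparable formula is known if the initial \emph{positions} are perturbed.

The situation is the same for the KPZ equation. Fredholm determinants describe the narrow wedge~\cite{ACQ11,SS10} and the stationary solution~\cite{BCFV15}, and a Fredholm Pfaffian for the flat solution was found by the replica method~\cite{CLD11}. For general initial data, convergence to the KPZ fixed point was proved by arguments that avoid a finite time formula for those data, see~\cite{QS23,Vir20}, and~\cite{ACH24} for ASEP. This leaves open whether the solution of TASEP has a counterpart for $q>0$ or for the KPZ equation.

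We show that it has no counterpart that can be evaluated efficiently, unless permanents can be computed in polynomial time. Theorems~\ref{thm:g}, \ref{thm:p} and~\ref{thm:a} state that the one-point distribution is \#P-hard in the three models of~\cite{Vet22}. Theorem~\ref{thm:kpz} gives hardness for the KPZ equation in every neighbourhood of every initial profile. Corollary~\ref{cor} is the consequence for Fredholm determinants and Pfaffians.

It has been observed before that integrability need not make a model computationally easy. The six-vertex model is hard on general graphs~\cite{CFX18}, and Yang--Baxter scattering with adjustable velocities and intermediate measurements is hard to simulate~\cite{ABKM17}. In those results the computation is built into the geometry or the parameters. Our models are homogeneous, their parameters are fixed, and a single random variable is observed. The whole computation has to be encoded in the initial condition.

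We do this in two stages. First we recover from the one-point law a polynomial, obtained by applying the two-body factors of the Bethe ansatz to the Vandermonde determinant as differential operators. Polynomials of this type appear in Fischer's formula for monotone triangles~\cite{Fis06}. Then we show that a coefficient of this polynomial along a suitable line counts the perfect matchings of a given graph. As is usual since Valiant~\cite{Val79}, the reductions rely on interpolation. For the KPZ equation there are two further difficulties. We have to pass from the attractive to the repulsive delta Bose gas although time is fixed, and the one-point law only gives sums over exponentially many boson configurations. The second difficulty is resolved by an exact cancellation, Proposition~\ref{prop:cancel}.

Section~\ref{s:results} contains the definitions and the theorems. The geometric $q$-TASEP is treated in Section~\ref{s:g}, the two pushing models in Section~\ref{s:p} and the KPZ equation in Section~\ref{s:kpz}. The algebraic identities and the approximation estimates used there are proved in Section~\ref{s:tech}.

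\section{Models and main results}\label{s:results}

We write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$ and $[m]=(1-q^m)/(1-q)$. For $0\le j\le m$ let
\begin{equation}\label{defp}
p_{m,\alpha}(j)=\alpha^j(\alpha;q)_{m-j}\frac{(q;q)_m}{(q;q)_{m-j}(q;q)_j},
\end{equation}
where $m=\infty$ is allowed. The particles are located at $x_1(t)>x_2(t)>\dots$ in $\Z$, and $\gap_i=x_{i-1}-x_i-1$ with $\gap_1=\infty$. In each model the first $n$ particles form a Markov chain. We denote by $\P_y$ its law when started from $y=(y_1>\dots>y_n)$. The step initial condition is $y_i=-i$.

A \emph{problem} is a family of numbers $F(\iota)$ indexed by finite inputs $\iota$. Integers in the input are written in unary, and so are the numerators and denominators of rationals. Hence labels, positions and times are at most the input size $|\iota|$. The only exceptions are the masses $c_j$ for the KPZ equation, which are written in binary. To \emph{compute} $F$ means to find $F(\iota)$ up to an error $2^{-\ell}$ in time polynomial in $|\iota|+\ell$. We write $\poly$ for unspecified polynomial bounds.

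The problem $F$ is \emph{\#P-hard} if an oracle for such approximations allows one to count the perfect matchings of $3$-regular bipartite graphs in polynomial time. This counting problem is \#P-complete~\cite{DL92}. Therefore a \#P-hard problem cannot be computed unless $\mathrm{FP}=\#\mathrm P$, which would imply $\mathrm P=\mathrm{NP}$.

For the particle systems we fix $\varepsilon>0$, put $c_q=(1+q)/2$ and consider the two problems
\begin{equation}\label{problems}
\P_y(x_n(t)=s)\qquad\text{and}\qquad\E_y\left(\frac1{(-c_qq^{s}q^{x_n(t)+n};q)_\infty}\right).
\end{equation}
The input consists of $n$, the time $t$, an integer $s$ and an initial condition with
\begin{equation}\label{nearstep}
0\le y_i+i\le n^\varepsilon\qquad\text{for }i=1,\dots,n.
\end{equation}
For $\varepsilon<1/3$, such a perturbation of the step is below the scale of the Tracy--Widom fluctuations.

\subsection{Geometric $q$-TASEP}

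Time is discrete. In each step the particles jump simultaneously and independently, and particle $i$ moves $j$ sites to the right with probability $p_{\gap_i,\alpha}(j)$.

\begin{theorem}\label{thm:g}
Let $q,\alpha\in(0,1)$ be rational and let $\varepsilon>0$. Both problems in \eqref{problems} are \#P-hard for the geometric $q$-TASEP.
\end{theorem}

\subsection{Geometric $q$-PushTASEP}

Time is discrete and the particles are updated in the order $1,2,\dots$. Particle $i$ moves left by the sum of an independent jump with law $p_{\infty,\alpha}$ and a push. The first particle is not pushed. If particle $i-1$ has just moved by $m$, then the push has the law \eqref{defp} with $(q,\alpha)$ replaced by $(q^{-1},q^{\gap_i})$, where the gap is taken before the step. In particular, the push is zero for $m=0$, and it is zero with probability $1-q^{\gap_i}$ for $m=1$.

\begin{theorem}\label{thm:p}
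Let $q,\alpha\in(0,1)$ be rational and let $\varepsilon>0$. Both problems in \eqref{problems} are \#P-hard for the geometric $q$-PushTASEP.
\end{theorem}

\subsection{$q$-PushASEP}

Time is continuous, and $t$ in \eqref{problems} is rational. Particle $i$ steps right at rate $R(1-q^{\gap_i})$ and left at rate $L$. Whenever particle $i$ moves left, particle $i+1$ moves left at the same instant with probability $q^{\gap_{i+1}}$, and so on. The case $L=0$ is the $q$-TASEP and the case $R=0$ is the $q$-PushTASEP.

\begin{theorem}\label{thm:a}
Let $q\in(0,1)$ and $R,L\ge0$ be rational with $R+L>0$, and let $\varepsilon>0$. Both problems in \eqref{problems} are \#P-hard for the $q$-PushASEP.
\end{theorem}

\subsection{KPZ equation}

Let $Z^\mu$ solve the stochastic heat equation $\partial_tZ=\frac12\partial_x^2Z+Z\dot W$ with space-time white noise $\dot W$. The initial condition $\mu$ is a non-negative measure which integrates $e^{-ay^2}$ for all $a>0$. Then $h=\log Z^\mu$ is the solution of the KPZ equation. The known exact formulas concern the Laplace transform
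\begin{equation}\label{laplace}
\Lambda_t(\mu,s)=\E\exp\left(-e^{-s}Z^\mu(t,0)\right),
\end{equation}
which is the distribution function of $h(t,0)$ plus an independent Gumbel variable.

\begin{theorem}\label{thm:kpz}
Fix a rational $t>0$. The problem $\Lambda_t(\mu,s)$ with $s\in\Z$ is \#P-hard on each of the following classes of initial data.
\begin{enumerate}
\item Finite sums of wedges $\mu=\sum_{j=1}^Jc_j\delta_{y_j}$, with the rationals $y_j$ and $c_j>0$ as input.
\item Small perturbations of a given profile. Here we fix any initial measure $\mu_0$, a smooth probability density $\psi$ supported in $[0,1]$, an integer $p\ge0$ and a rational $\delta>0$. The initial data are
\[
\mu=\mu_0+\pi(y)\,\d y,\qquad\pi(y)=\sum_{j=1}^J\frac{c_j}w\,\psi\Big(\frac{y-y_j}w\Big),
\]
with the rationals $y_j$ and $w,c_j>0$ as input, subject to $\operatorname{supp}\pi\subset[0,\delta]$ and $\|\pi\|_{C^p}\le\delta$.
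\end{enumerate}
\end{theorem}

\subsection{Fredholm formulas}

Call a family of matrices $(\mathcal K_\iota(i,j))_{i,j\ge1}$ \emph{effective} if its entries can be computed and
\begin{equation}\label{effective}
|\mathcal K_\iota(i,j)|\le e^{P-(i+j)/P}\qquad\text{with }P=\poly(|\iota|).
\end{equation}
For example, take a computable kernel on the unit circle which is holomorphic and bounded by $e^{\poly}$ when both variables are within $1/\poly$ of the circle. Its matrix in the Fourier basis is effective.

\begin{corollary}\label{cor}
Assume $\mathrm{FP}\ne\#\mathrm P$. Then none of the quantities in Theorems~\ref{thm:g}--\ref{thm:kpz} is the Fredholm determinant or Fredholm Pfaffian of an effective family. Nor is it a sum of polynomially many of these with computable coefficients.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item Under the same assumption, the theorems exclude any formula from which $\ell$ digits can be obtained in polynomial time. This is the natural accuracy for Fredholm determinants with analytic kernels, for which quadrature converges exponentially~\cite{Bor10}. The theorems do not exclude formulas for special initial data, integrals of growing dimension as in~\cite{TW08}, low accuracy simulation or limit theorems.
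\item The hardness comes from one Taylor coefficient of the two-body factor. By \eqref{bq} it vanishes at $q=0$, where determinantal formulas exist for all initial data.
\item By time reversal, the quantity in the first part of Theorem~\ref{thm:kpz} is also the joint Laplace transform of the narrow wedge solution at $y_1,\dots,y_J$. Hence Corollary~\ref{cor} also rules out an effective extended kernel for this transform at arbitrarily many points.
\end{enumerate}
\end{remarks}

\section{Hardness for the geometric $q$-TASEP}\label{s:g}

In the proofs, ``compute'' means compute with the oracle in question. Each step forms linear combinations of polynomially many numbers from the previous step, with computable coefficients of modulus at most $e^{\poly}$. Rounding errors are therefore absorbed by asking for polynomially many more digits. Lagrange interpolation of a polynomial of degree $\poly$ in a bounded number of variables, on a grid of rationals of size $\poly$, is such a step. The number of steps is bounded.

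\subsection{Tools for the reductions}

The four statements of this subsection are used throughout the paper and are proved in Section~\ref{s:tech}. A family of entire functions $f_\iota$ is \emph{tame} if $|f_\iota(x)|\le e^{\poly(|\iota|+|x|)}$.

\begin{lemma}\label{lem:cont}
Suppose that a tame family $f_\iota$ can be computed at the rational points of a given interval of positive length, whose endpoints are rationals of size $\poly(|\iota|)$. Then $f_\iota(x)$ and $f_\iota^{(j)}(0)$ can be computed, where the rational $x$ or the integer $j$ is part of the input.
\end{lemma}

\begin{lemma}\label{lem:invert}
The first problem in \eqref{problems} can be computed from the second one with the same $n$, $y$ and $t$.
\end{lemma}

By Lemma~\ref{lem:invert}, it is enough to consider $\P_y(x_n(t)=s)$ for the particle systems.

Let $\Delta(d)=\prod_{i<j}(d_i-d_j)$ for $d\in\mathbb C^k$, and let $\nu=k(k-1)/2$ be its degree. For a power series $C(x,y)$ with rational coefficients and $C(0,0)=1$, define the polynomial
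\begin{equation}\label{defDC}
\Delta_C(d)=\prod_{1\le i<j\le k}C(\partial_i,\partial_j)\,\Delta(d),\qquad\partial_i=\frac{\partial}{\partial d_i}.
\end{equation}
By antisymmetry there are rationals $a_1,a_2,b$ such that
\begin{equation}\label{defb}
\frac12\log\frac{C(x,y)}{C(y,x)}=a_1(x-y)+a_2(x^2-y^2)+b(x^2y-xy^2)\mod(x^3,y^3).
\end{equation}

Let $G=(\sV,\sE)$ be a $3$-regular bipartite graph and put $k=3|\sV|+2|\sE|$. Order the vertices so that the first colour class precedes the second. Each vertex $v$ in turn receives six consecutive positions in $\{1,\dots,k\}$. We call the first one $v_1$, assign the next three to the edges at $v$, and call the last two $v_2$ and $v_3$. In this way every edge $e$ receives two positions $e_1<e_2$. The \emph{blocks} $B_v=\{v_1,v_2,v_3\}$ and $B_e=\{e_1,e_2\}$ partition $\{1,\dots,k\}$. Number the blocks and let $\beta_i$ be the number of the block containing $i$. For $\mathbf s=(s_0,s_+,s_-)$ define $z(\mathbf s)\in\mathbb C^k$ by
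\begin{equation}\label{defz}
z_i(\mathbf s)=s_0(k-i)+\begin{cases}
s_+&\text{if $i=v_1$ with $v$ in the first class,}\\
s_-&\text{if $i=v_1$ with $v$ in the second class,}\\
1&\text{if $i=v_2$ or $i=e_1$,}\\
0&\text{if $i=v_3$ or $i=e_2$.}
\end{cases}
\end{equation}
Finally let $\nu_G=(k^2-9|\sV|-4|\sE|)/2$ be the number of pairs $i<j$ in different blocks, and let $\Pi_G\ne0$ be the product of $\beta_i-\beta_j$ over these pairs.

\begin{proposition}\label{prop:match}
There is a triple $\mathbf s^*$ of algebraic numbers, depending only on $C$, such that
\begin{equation}\label{match}
[M^{\nu_G}]\,\Delta_C\big(M\beta+z(\mathbf s^*)\big)=\Pi_G\,(4b)^{|\sV|}\,\#\{\text{perfect matchings of }G\}.
\end{equation}
If $b\ne0$, then evaluating $\Delta_C$ at integer vectors $d_1\ge\dots\ge d_k\ge0$ is \#P-hard.
\end{proposition}

The next statement recovers $\Delta_C$ from contour integrals to exponential accuracy, using only polynomially large times. Let $\Gamma$ be $\ii[-\pi,\pi]$ or $\ii\R$. Let $C(x,y)$, $g(x)$ and $\Phi(x)$ be fixed functions which are continuous and bounded for $x,y\in\Gamma$, holomorphic near the origin and equal to $1$ at the origin. Assume that $\log\Phi(x)=\sigma^2x^2/2+O(x^3)$ with $\sigma^2>0$ rational, and that $|\Phi(x)|\le e^{-c|x|^2}$ on $\Gamma$ for some $c>0$. For a positive integer $K$ put
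\begin{equation}\label{defI}
I_K(d)=\int_{\Gamma^k}\Delta(x)\prod_{i<j}C(x_i,x_j)\prod_{i=1}^kg(x_i)\Phi(x_i)^{K^2}e^{d_ix_i}\frac{\d x_i}{2\pi\ii}.
\end{equation}

\begin{proposition}\label{prop:extra}
Given positive integers $k,S,\ell$, one can find in polynomial time integers $K_1,\dots,K_N\ge S$ and compute numbers $\gamma_1,\dots,\gamma_N$ such that
\[
\Big|\Delta_C(d)-\sum_{j=1}^N\gamma_jI_{K_j}(d)\Big|\le2^{-\ell}\qquad\text{for all }d\in[-S,S]^k.
\]
Here $N$, $K_j$ and $\log|\gamma_j|$ are at most $\poly(k+S+\ell)$.
\end{proposition}

\subsection{Contour integral for the holes}

Let $\omega\in\{0,1\}$. If $\omega=0$ put $r=1$, and if $\omega=1$ fix a rational $r>(1+q)/(1-q)$. For $\lambda\in\Z^k$ and a symmetric function $f$, define
\begin{equation}\label{defJ}
\mathcal J_\omega[f](\lambda)=\oint_{|\xi_i|=r}\prod_{i<j}\frac{\xi_i-\xi_j}{\xi_i-q\xi_j-(1-q)\omega}\,f(\xi)\prod_{i=1}^k\xi_i^{-\lambda_i}\frac{\d\xi_i}{2\pi\ii\xi_i}.
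\end{equation}
Let $T_i$ be the shift which lowers $\lambda_i$ by one. It multiplies the integrand by $\xi_i$, and hence
\begin{equation}\label{boundary}
\big(T_i-qT_{i+1}-(1-q)\omega\big)\mathcal J_\omega[f](\lambda)=0\qquad\text{whenever }\lambda_i=\lambda_{i+1}.
\end{equation}
Indeed, one denominator cancels and the integrand becomes antisymmetric in $\xi_i,\xi_{i+1}$.

The substitution $\xi=re^{-x}$, $\eta=re^{-y}$ gives
\begin{equation}\label{Cq}
\frac{\xi-\eta}{\xi-q\eta-(1-q)\omega}=-\frac{r(x-y)}{(1-q)(r-\omega)}\,C(x,y),
\end{equation}
where $C$ has rational Taylor coefficients, is bounded on $(\ii[-\pi,\pi])^2$ and satisfies $C(0,0)=1$. Up to a symmetric factor, $C$ is the reciprocal of $Q=\xi-q\eta-(1-q)\omega$. Since $\partial_x\partial_y\log Q=q\xi\eta/Q^2$, the coefficient in \eqref{defb} is
\begin{equation}\label{bq}
b=-\frac14(\partial_x-\partial_y)\partial_x\partial_y\log Q\Big|_{x=y=0}=-\frac{q(1+q)r^3}{2(1-q)^3(r-\omega)^3}\ne0.
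\end{equation}

For a partition $\lambda$, let $m_j(\lambda)$ be the number of parts equal to $j$ and let $|\lambda|$ be the sum of the parts. The next formula is a discrete time analogue of the leftmost particle formula of~\cite{KL14}. We verify it by the method of~\cite{BC15,Pov13}.

\begin{lemma}\label{lem:gformula}
Let $\lambda_1\ge\dots\ge\lambda_k\ge1$, $t\ge\lambda_1$ and $n=t+1$. Start the geometric $q$-TASEP from
\begin{equation}\label{yright}
y_n=-n,\qquad\gap_i=m_{n+1-i}(\lambda)\quad\text{for }i=2,\dots,n.
\end{equation}
Then $\P_y(x_n(t)=y_n+k)=U_t(\lambda)$, where
\[
U_t=\mathcal J_1\Big[\prod_{i=1}^k\frac{\xi_i}{\xi_i-1}(1-\alpha+\alpha\xi_i)^t\Big].
\]
\end{lemma}

\begin{proof}
A jump of particle $i$ by $j$ moves $j$ holes from gap $i$ to gap $i+1$. Information travels by at most one gap in each step, so the law of $x_n(t)-y_n$ depends only on the initial gaps $2,\dots,n$. We may thus take all the other gaps to be empty, including the first. Give a hole in gap $i$ the coordinate $n+1-i$. The coordinates of the $k$ holes form a Markov chain $\lambda(t)$ on weakly decreasing vectors in $\Z^k$. Independently in each maximal run of $m$ equal coordinates, the last $j$ are lowered by one with probability $p_{m,\alpha}(j)$. The event in the lemma is $\{\lambda_1(t)\le0\}$.

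We first check that $U_0(\lambda)=\mathbf 1_{\lambda_1\le0}$ for weakly decreasing $\lambda\in\Z^k$. If $\lambda_1\ge1$, the integrand is $O(\xi_1^{-2})$ at infinity and has no pole in $|\xi_1|\ge r$, so the integral vanishes. If $\lambda_1\le0$, then by the choice of $r$ the only pole in $|\xi_k|\le r$ is $\xi_k=1$. The residue is the same integral in $k-1$ variables, so the value is $1$.

It remains to show that $U_{t+1}=\prod_i(1-\alpha+\alpha T_i)U_t$ is the backward equation of the chain. In a run of length $m$, encode a product of distinct shifts as a word of length $m$, with $Y$ for a shifted and $X$ for an unshifted coordinate. By \eqref{boundary}, the relation $YX=qXY+(1-q)X^2$ can be applied anywhere in a word, whatever the other coordinates are. It implies
\[
\big((1-\alpha)X+\alpha Y\big)X^i=(1-\alpha q^i)X^{i+1}+\alpha q^iX^iY.
\]
The $q$-Pascal rule gives $p_{m+1,\alpha}(j)=(1-\alpha q^{m-j})p_{m,\alpha}(j)+\alpha q^{m-j+1}p_{m,\alpha}(j-1)$. By induction on $m$ we obtain $((1-\alpha)X+\alpha Y)^m=\sum_jp_{m,\alpha}(j)X^{m-j}Y^j$, as required.
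\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Write $\rho=\alpha r/(1-\alpha+\alpha r)=\rho_1/\rho_2$ with integers $0<\rho_1<\rho_2$. Given integers $d_1\ge\dots\ge d_k\ge0$, choose $S\ge\max(d_1,k^{1/\varepsilon})$ of polynomial size. For $K\ge S$ we apply Lemma~\ref{lem:gformula} with $t=\rho_2K^2$ and $\lambda_i=\rho_1K^2+d_i$. Condition \eqref{nearstep} holds because $0\le y_i+i\le k\le n^\varepsilon$.

Substitute $\xi_i=re^{-x_i}$. Then $U_t(\lambda)$ equals $I_K(d)$ times an explicit rational number of modulus between $e^{-\poly}$ and $e^{\poly}$. Here $C$ is given by \eqref{Cq} with $\omega=1$, and
\[
g(x)=\frac{r-1}{r-e^x},\qquad\Phi(x)=(1-\rho+\rho e^{-x})^{\rho_2}e^{\rho_1x}.
\]
We have $\sigma^2=\rho_2\rho(1-\rho)$ and $|\Phi(\ii\theta)|^2=(1-2\rho(1-\rho)(1-\cos\theta))^{\rho_2}$. So Proposition~\ref{prop:extra} applies, and $\Delta_C(d)$ can be computed. This is \#P-hard by Proposition~\ref{prop:match} and \eqref{bq}.
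\end{proof}

\section{Hardness for the geometric $q$-PushTASEP and the $q$-PushASEP}\label{s:p}

A \emph{descent} of a partition $\lambda$ is a sequence of $|\lambda|$ steps from $\lambda$ to the empty partition, each of which lowers one part by one. A step which lowers a part $j$ of the current partition $\lambda'$ has weight $[m_j(\lambda')]$. Let $F(\lambda)$ be the sum over all descents of the product of the weights.

\begin{lemma}\label{lem:F}
Evaluating $F$ on partitions with $k\le\lambda_1^\varepsilon$ parts is \#P-hard.
\end{lemma}

\begin{proof}
For $\omega=0$, the product over $i<j$ in \eqref{defJ} is a power series in the ratios $\xi_j/\xi_i$ with constant term $1$. Its monomials have total degree zero and non-positive degree in $\xi_1$. Hence $\mathcal J_0[1](\lambda)=\mathbf 1_{\lambda=0}$ for weakly decreasing $\lambda\in\Z^k$. By \eqref{boundary}, the sum of the $T_i$ over a run of $m$ equal coordinates acts as $[m]$ times the last of them. Applying $\sum_iT_i$ repeatedly, we get for every partition $\lambda$
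\[
\mathcal J_0\big[e^{K^2(\xi_1+\dots+\xi_k)}\big](\lambda)=\frac{K^{2|\lambda|}}{|\lambda|!}F(\lambda).
\]
For $\lambda_i=K^2+d_i$, the left-hand side is $e^{kK^2}(q-1)^{-\nu}I_K(d)$, with $C$ from \eqref{Cq}, $g=1$ and $\Phi(x)=\exp(e^{-x}-1+x)$. We conclude by Proposition~\ref{prop:extra} with $S\ge\max(d_1,k^{1/\varepsilon})$, Proposition~\ref{prop:match} and \eqref{bq}.
\end{proof}

In the next two proofs, $\lambda$ is as in Lemma~\ref{lem:F} and $n=\lambda_1+1$. The initial conditions satisfy $0\le y_i+i\le k$, and hence \eqref{nearstep}.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Start from
\begin{equation}\label{yleft}
y_n=-n,\qquad\gap_{j+1}=m_j(\lambda)\quad\text{for }j=1,\dots,n-1.
\end{equation}
Particles only move left, so $x_n(t)=y_n$ means that particle $n$ has not moved. Until it moves, the rule \eqref{yleft} encodes the configuration by a partition, whose size decreases by the total displacement of the particles.

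No particle moves in a given step with probability $(\alpha;q)_\infty^n$. So the transition matrix, killed when particle $n$ moves, has the form $(\alpha;q)_\infty^n(1+\mathsf N)$, where $\mathsf N$ strictly lowers the size. The size drops by exactly one if a single particle $j<n$ jumps by one and does not push. The corresponding entry of $\mathsf N$ is $\frac\alpha{1-q}(1-q^{m_j})=\alpha[m_j]$. Therefore
\[
(\alpha;q)_\infty^{-nt}\,\P_y(x_n(t)=y_n)=\sum_{i=0}^{|\lambda|}\binom ti(\mathsf N^i\mathbf 1)(\lambda),\qquad(\mathsf N^{|\lambda|}\mathbf 1)(\lambda)=\alpha^{|\lambda|}F(\lambda).
\]
The finite difference of order $|\lambda|$ in $t$ yields $F(\lambda)$, and Lemma~\ref{lem:F} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
The generator of the first $n$ particles has norm at most $2n(R+L)$ on bounded functions. Hence $t\mapsto\P_y(x_n(t)=s)$ is tame, and Lemma~\ref{lem:cont} gives its derivatives at $t=0$.

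Let $R>0$ and start from \eqref{yright}. For $x_n(t)=y_n+k$ to hold, particle $i$ has to make at least $\#\{j:\lambda_j\ge n+1-i\}$ steps to the right. These numbers add up to $|\lambda|$. Thus no shorter sequence of transitions reaches the event, and in a sequence of exactly $|\lambda|$ transitions there is no left jump and the first particle stays put. A right jump of particle $i$ lowers a part $n+1-i$ and has rate $R(1-q)[m_{n+1-i}]$. So these sequences are the descents of $\lambda$, and
\[
\partial_t^{|\lambda|}\,\P_y(x_n(t)=y_n+k)\big|_{t=0}=(R(1-q))^{|\lambda|}F(\lambda).
\]

Let $R=0$ and start from \eqref{yleft}. The generator, killed when particle $n$ moves, is $-Ln+\mathsf N$. Here $\mathsf N$ strictly lowers the size, and its entries which lower it by one are $L(1-q)[m_j]$. Hence
\[
\partial_t^{|\lambda|}\big(e^{Lnt}\,\P_y(x_n(t)=y_n)\big)\big|_{t=0}=(L(1-q))^{|\lambda|}F(\lambda).
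\]
In both cases Lemma~\ref{lem:F} finishes the proof.
\end{proof}

\section{Hardness for the KPZ equation}\label{s:kpz}

Let $Z=Z^{\delta_0}$ be the narrow wedge solution. By linearity and time reversal, $Z^\mu(t,0)$ has the law of $\int Z(t,y)\,\mu(\d y)$, see~\cite{AKQ14}. The following formula is Proposition~6.2.3 of~\cite{BC14}. As noted in Section~2 of~\cite{Lin23}, a complete proof results from Proposition~5.4.8 of~\cite{BC14} and Corollary~1.7 of~\cite{Nic21}.

\begin{theorem}[\cite{BC14,Nic21}]\label{thm:moments}
For real $d_1\ge\dots\ge d_k$ we have $\E\prod_iZ(t,d_i)=u_{t,1}(d)$, where
\begin{equation}\label{defu}
u_{t,\kappa}(d)=\int\prod_{i<j}\frac{z_i-z_j}{z_i-z_j+\kappa}\prod_{j=1}^ke^{tz_j^2/2+d_jz_j}\frac{\d z_j}{2\pi\ii}
\end{equation}
and $z_j$ runs upwards along the line $\operatorname{Re}z_j=j(|\kappa|+1)$.
\end{theorem}

We use \eqref{defu} as a definition for all $\kappa\in\mathbb C$ and $d\in\mathbb C^k$. The contours can be kept fixed while $\kappa$ varies in a disc, so $u_{t,\kappa}(d)$ is entire in $(\kappa,d)$. Each fraction in \eqref{defu} has modulus at most $1+|\kappa|$. For $t$ in a compact subset of $(0,\infty)$ this gives
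\begin{equation}\label{ubound}
|u_{t,\kappa}(d)|\le e^{\poly(k+|\kappa|+|d|)}.
\end{equation}
Shifting all contours by $-y/t$ shows that $\E Z(t,y)^k=e^{-ky^2/(2t)}u_{t,1}(0)$. By Minkowski's inequality, $\E Z^\mu(t,0)^k\le e^{\poly(k+|\iota|)}$ for all inputs $\iota$ in Theorem~\ref{thm:kpz}.

For lists of locations $D\in\mathbb C^J$ and masses $c\in\mathbb C^J$, and for a function $f$ on $\mathbb C^k$, let
\begin{equation}\label{bracket}
\langle f\rangle_{D,c}=\sum_{m_1+\dots+m_J=k}\ \prod_{j=1}^J\frac{c_j^{m_j}}{m_j!}\,f(D^m).
\end{equation}
Here $D^m$ consists of $m_1$ copies of $D_1$, followed by $m_2$ copies of $D_2$, and so on. The moduli of the weights add up to $(\sum_j|c_j|)^k/k!$. If $D$ is real and decreasing, then
\begin{equation}\label{momentbracket}
\E\Big(\sum_jc_jZ(t,D_j)\Big)^k=k!\,\langle u_{t,1}\rangle_{D,c}.
\end{equation}

In this section $C(x,y)=1/(1-x+y)$. The left-hand side of \eqref{defb} is then $\operatorname{artanh}(x-y)$, so $b=-1$. The next identity isolates one configuration from the sum \eqref{bracket}. It is proved in Subsection~\ref{ss:cancel}.

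\begin{proposition}\label{prop:cancel}
Let $G$, $k$ and $\beta$ be as in Proposition~\ref{prop:match}, and let $d=M\beta+z$ with $z\in\mathbb C^k$. Put
\[
D=(d_1-2,\ d_1+2,\ d_2-2,\ d_2+2,\ \dots,\ d_k-2,\ d_k+2).
\]
Let $c_{2i-1}=c_{2i}$ be equal to $\gamma$ if $i$ lies in an edge block, and to $1$ otherwise. Then
\[
[\gamma^{2|\sE|}M^{\nu_G}]\,\langle\Delta_C\rangle_{D,c}=2^k\,[M^{\nu_G}]\,\Delta_C(M\beta+z).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:kpz}]
In the first part take $\delta=1$. Call a rational pair $(D,c)$ \emph{admissible} if $\delta/2\ge D_1>\dots>D_J>0$ and $0<c_j\le1$ for all $j$. We proceed in five steps.

\emph{Step 1: Moments.} We compute $\langle u_{t,1}\rangle_{D,c}$ for admissible pairs. Write $X=Z^\mu(t,0)$. The oracle gives the divided difference of $x\mapsto\E e^{-xX}$ at the points $e^{-s},\dots,e^{-s-k}$. By the mean value theorem it equals $(-1)^k\E(X^ke^{-xX})/k!$ for some $0<x\le e^{-s}$. Since $|\E(X^ke^{-xX})-\E X^k|\le e^{-s}\E X^{k+1}$, a polynomially large $s$ yields $\E X^k$. In the first part of the theorem, \eqref{momentbracket} completes the step.

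In the second part, let $\pi$ have masses $c_j$, locations $D_j$, and a width $w$ smaller than $\delta/2$ and than all $D_j-D_{j+1}$. Then $\mu_0+\eta\pi$ is an allowed initial condition for $0<\eta\le1/\poly$. Its $k$th moment is a polynomial in $\eta$, whose coefficient of $\eta^k$ we find by interpolation. This coefficient is
\[
\E\Big(\int Z(t,y)\pi(y)\,\d y\Big)^k=k!\sum_{m_1+\dots+m_J=k}\ \prod_j\frac{c_j^{m_j}}{m_j!}\,\E\,u_{t,1}(D^m+wY^{(m)}).
\]
The vector $Y^{(m)}\in[0,1]^k$ consists of independent samples from $\psi$, sorted decreasingly within each group of $m_j$ coordinates. By \eqref{ubound}, the right-hand side is a tame function of $w$. Lemma~\ref{lem:cont} gives its value at $w=0$, which is $k!\langle u_{t,1}\rangle_{D,c}$.

\emph{Step 2: Arbitrary locations and masses.} Let $(D,c)$ be any rational pair. By homogeneity we may assume $|c_j|\le1$. Put $D_j^0=\delta(J+1-j)/(2J+2)$ and $c_j^0=1$. The pair $(1-x)(D^0,c^0)+x(D,c)$ is admissible for $0\le x\le1/\poly$, and $\langle u_{t,1}\rangle$ evaluated at it is tame in $x$. Lemma~\ref{lem:cont} gives the value at $x=1$. Computable real masses can be used as well, by rounding.

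\emph{Step 3: Change of time.} Fix an integer $\kappa_0\ge\sqrt{2t}$. We compute $\langle u_{t+s,1}\rangle_{D,c}$ for rational $s\in[t,(\kappa_0+1)^2]$.

Take non-commuting letters $H_x$, $x\in\R$. Then $\langle f\rangle_{D,c}$ is the image of the degree $k$ part of the ordered product $\prod_j\exp(c_jH_{D_j})$ under the linear map $H_{d_1}\cdots H_{d_k}\mapsto f(d)$. Let $\mathcal A$ be a finite list of rationals with weights $w_a$. Replace each entry $(D_j,c_j)$ by $N$ successive copies of the list $(D_j+a,\,c_jw_a/N)_{a\in\mathcal A}$. As formal series,
\[
\Big(\prod_{a\in\mathcal A}\exp\big(c_jw_aH_{D_j+a}/N\big)\Big)^N=\exp\Big(c_j\sum_aw_aH_{D_j+a}+\sum_{i\ge2}N^{1-i}Y_{j,i}\Big),
\]
where $Y_{j,i}$ is homogeneous of degree $i$ and independent of $N$. This is an exact form of the Lie--Trotter formula. It shows that $\langle u_{t,1}\rangle$ for the new lists is a polynomial in $1/N$ of degree at most $k$. By Step~2 and interpolation from $N=1,\dots,k+1$, we compute its constant term. That term is $\langle\tilde u\rangle_{D,c}$ with
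\[
\tilde u(d)=\sum_{a\in\mathcal A^k}w_{a_1}\cdots w_{a_k}\,u_{t,1}(d+a).
\]
The function $\tilde u$ is given by \eqref{defu} with the extra factors $\hat w(z_j)$, where $\hat w(z)=\sum_aw_ae^{az}$.

For a positive integer $A$, choose $\mathcal A=A^{-1}\Z\cap[-A,A]$ and $w_a=A^{-1}(2\pi s)^{-1/2}e^{-a^2/(2s)}$. Write $z=\rho+\ii\theta$. Poisson summation, together with the bound $a\rho\le s\rho^2+a^2/(4s)$ for the terms with $|a|>A$, gives
\[
\hat w(z)=\sum_{j\in\Z}e^{s(z-2\pi\ii Aj)^2/2}+O\big(e^{s\rho^2-c'A^2}\big)
\]
for a constant $c'>0$. As $s\ge t$, we have $t\theta^2/4+s(\theta-2\pi Aj)^2/2\ge t(2\pi Aj)^2/8$. Therefore, after decreasing $c'$,
\[
\big|e^{tz^2/2}\hat w(z)-e^{(t+s)z^2/2}\big|\le e^{O(1+\rho^2)}e^{-t\theta^2/4}e^{-c'A^2}.
\]
Replacing the $k$ factors one at a time, we obtain $|\tilde u(d)-u_{t+s,1}(d)|\le e^{\poly(k+|d|)-c'A^2}$ for real $d$. A polynomially large $A$ completes the step.

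\emph{Step 4: From attraction to repulsion.} Rescaling the integration variables shows that $u_{1,\kappa}(d)=\kappa^ku_{\kappa^2,1}(\kappa d)$ for $\kappa>0$. So by Step~3 the tame function $\kappa\mapsto\langle u_{1,\kappa}\rangle_{D,c}$ can be computed on $[\kappa_0,\kappa_0+1]$. Lemma~\ref{lem:cont} gives its values at negative integers $\kappa=-K$, for all rational $(D,c)$.

For $\kappa=-K$ the poles in \eqref{defu} are at $z_i-z_j=K$ with $i<j$. All contours can thus be moved to $\ii\R$, keeping $\operatorname{Re}z_i\le\operatorname{Re}z_j$. The substitution $z=Kx$ then gives
\[
u_{1,-K}(d/K)=(-1)^\nu K^kI_K(d),
\]
with $\Gamma=\ii\R$, $C(x,y)=1/(1-x+y)$, $g=1$ and $\Phi(x)=e^{x^2/2}$. Using the locations $D/K$, we can therefore compute $\langle I_K\rangle_{D,c}$. The approximation in Proposition~\ref{prop:extra} is linear and uniform in $d$. It applies to all terms of \eqref{bracket} at once, and we obtain $\langle\Delta_C\rangle_{D,c}$ for all rational $(D,c)$.

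\emph{Step 5: Perfect matchings.} Take $(D,c)$ as in Proposition~\ref{prop:cancel} with $z=z(\mathbf s)$. Then $\langle\Delta_C\rangle_{D,c}$ is a polynomial of degree at most $k+\nu$ in the five variables $\gamma,M,s_0,s_+,s_-$. We interpolate it from an integer grid, set $\mathbf s=\mathbf s^*$ and read off the coefficient of $\gamma^{2|\sE|}M^{\nu_G}$. By Propositions~\ref{prop:cancel} and~\ref{prop:match}, this coefficient is $2^k\Pi_G(-4)^{|\sV|}$ times the number of perfect matchings of $G$.
\end{proof}

\section{Perfect matchings and extrapolation}\label{s:tech}

We use the following classical fact, which also underlies~\cite{Fis06}. If $f$ is a symmetric power series, then
\begin{equation}\label{harmonic}
f(\partial)\Delta=f(0)\Delta.
\end{equation}
Indeed, the difference of the two sides is antisymmetric and has degree less than $\nu$.

\subsection{Encoding of a graph}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
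Let $\varphi(x,y)$ be the left-hand side of \eqref{defb}. The series $Ce^{-\varphi}$ is symmetric, so \eqref{harmonic} gives $\Delta_C=e^\Omega\Delta$ with $\Omega=\sum_{i<j}\varphi(\partial_i,\partial_j)$. For a variable $z\in\mathbb C^k$, the coefficient of $M^{\nu_G}$ in $\Delta(M\beta+z)$ is $\Pi_G\prod_B\Delta_B(z)$, where $\Delta_B$ is the Vandermonde product of the variables in the block $B$. Derivatives in $z$ commute with taking this coefficient. Hence
\begin{equation}\label{leading}
[M^{\nu_G}]\,\Delta_C(M\beta+z)=\Pi_G\,e^\Omega\prod_B\Delta_B(z).
\end{equation}

We simplify $\Omega$ modulo the ideal of constant coefficient operators which annihilate $\prod_B\Delta_B$. By \eqref{harmonic} and by counting degrees, we have
\[
\partial_i^3\equiv0,\qquad\sum_{i\in B}\partial_i\equiv0,\qquad\sum_{i\in B}\partial_i^2\equiv0,\qquad\partial_{e_1}^2\equiv\partial_{e_2}^2\equiv0
\]
for all positions $i$, blocks $B$ and edges $e$. The first relation and \eqref{defb} give
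\begin{equation}\label{Omega}
\Omega\equiv\sum_i(k+1-2i)(a_1\partial_i+a_2\partial_i^2)+b\sum_{i\ne j}\operatorname{sgn}(j-i)\,\partial_i^2\partial_j.
\end{equation}
The linear part is congruent to $2a_1\sum_i(k-i)\partial_i$. Since $v_2=v_1+4$ and $v_3=v_1+5$, the quadratic part is congruent to $-2a_2\sum_v(4\partial_{v_2}^2+5\partial_{v_3}^2)$.

In the cubic part, only positions $i$ in vertex blocks contribute. For such an $i$, the sum over $j$ in another vertex block vanishes, because $\operatorname{sgn}(j-i)$ is constant on that block. The sum over $j\in B_e$ is $-2\partial_i^2\partial_{e_1}$ if $e_1<i<e_2$, and zero otherwise. Let $e=uv$ with $u$ in the first class. The vertex positions between $e_1$ and $e_2$ are $u_2,u_3,v_1$ and some complete blocks. So $e$ contributes
\[
-2b\,\partial_{e_1}(\partial_{u_2}^2+\partial_{u_3}^2+\partial_{v_1}^2)\equiv\partial_{e_1}(A_u-A_v),\qquad\text{where }A_v=2b\,\partial_{v_1}^2.
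\]
Altogether
\[
\Omega\equiv2a_1\sum_i(k-i)\partial_i+\sum_{v\in\sV}\Omega_v+\sum_{e=uv\in\sE}\partial_{e_1}(A_u-A_v).
\]
Here $\Omega_v$ is a fixed polynomial in $\partial_{v_1},\partial_{v_2},\partial_{v_3}$ with terms of order two and three only. It depends neither on $v$ nor on $G$.

The first sum generates the shift of $z_i$ by $2a_1(k-i)$. We cancel it by choosing $s_0^*=-2a_1$. The remaining operators are then evaluated at
\begin{equation}\label{point}
(z_{e_1},z_{e_2})=(1,0),\qquad(z_{v_1},z_{v_2},z_{v_3})=(s_\pm,1,0).
\end{equation}
The operator $\exp(\partial_{e_1}(A_u-A_v))$ turns $\Delta_{B_e}=z_{e_1}-z_{e_2}$ into $z_{e_1}-z_{e_2}+A_u-A_v$. Since $A_u^2\equiv A_v^2\equiv0$, at \eqref{point} this factor is
\[
1+A_u-A_v\equiv(1+A_u)(1-A_v)(1+A_uA_v).
\]
Put $P_v=(1\pm3A_v)e^{\Omega_v}\Delta_{B_v}$, with the plus sign in the first class and the minus sign in the second. We have shown that the left-hand side of \eqref{match} is the value at \eqref{point} of
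\[
\Pi_G\prod_{uv\in\sE}(1+A_uA_v)\prod_{v\in\sV}P_v=\Pi_G\sum_{\text{matchings}}\ \prod_{v\text{ covered}}A_vP_v\prod_{v\text{ not covered}}P_v.
\]
The polynomial $P_v-\Delta_{B_v}$ has degree at most one. Hence $A_vP_v=4b(z_{v_2}-z_{v_3})$, which equals $4b$ at \eqref{point}. For the same reason $P_v(s_\pm,1,0)$ is a monic quadratic polynomial in $s_\pm$, and it depends only on $C$ and on the class of $v$. Let $s_\pm^*$ be one of its roots. Then only perfect matchings contribute, which proves \eqref{match}.

Finally, $\Delta_C(M\beta+z(\mathbf s))$ is a polynomial of degree at most $\nu$ in four variables. For integers $0\le M,s_\pm\le\nu$ and $s_0>\nu(k+1)$, its argument is a decreasing vector of non-negative integers. We interpolate from $\nu+1$ such values of each variable. If $b\ne0$, then \eqref{match} gives the number of perfect matchings.
\end{proof}

\subsection{Cancellation of multiple occupancy}\label{ss:cancel}

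\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
By \eqref{harmonic}, multiplying $C$ by the symmetric factor $1-(x-y)^2$ does not change $\Delta_C$. So we may take $C(x,y)=1+x-y$.

For a term $m$ of \eqref{bracket}, put $n_i=m_{2i-1}+m_{2i}$ and $k_B=\sum_{i\in B}n_i$. The degree of $\Delta_C(D^m)$ in $M$ is at most $(k^2-\sum_Bk_B^2)/2$. In the coefficient of $\gamma^{2|\sE|}$, the $k_B$ add up to $2|\sE|$ over the edge blocks and to $3|\sV|$ over the vertex blocks. By strict convexity, the degree is less than $\nu_G$ unless $k_B=|B|$ for all $B$. We only need to consider these terms. As in \eqref{leading}, the coefficient of $M^{\nu_G}$ in such a term is a value of $\prod_{i<j}(1+\partial_i-\partial_j)$ applied to a product of Vandermonde factors in two or three variables, times a constant. The factors and the constant depend only on $(n_1,\dots,n_k)$.

Fix $(n_1,\dots,n_k)$ and suppose that $n=n_i\in\{2,3\}$ for some $i$. Fix also all $m_j$ other than $m_{2i-1}$ and $m_{2i}$. The $n$ variables $x_1,\dots,x_n$ which belong to position $i$ are consecutive. Hence the product of the operator factors which involve at most one of them is symmetric in them. Apply these factors, and substitute the values of all other variables. The result is an antisymmetric polynomial $f(x_1,\dots,x_n)$ of degree at most two in each variable. This class of polynomials is translation invariant, so we may assume $z_i=0$. Let $\tilde f=\prod_{j<j'\le n}(1+\partial_j-\partial_{j'})f$. The sum over $m_{2i-1}+m_{2i}=n$ is proportional to
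\begin{equation}\label{split}
\sum_{j=0}^n\binom nj\tilde f(\underbrace{-2,\dots,-2}_{n-j},\underbrace{2,\dots,2}_j).
\end{equation}

For $n=2$ the space of polynomials $f$ has dimension three. The values of $\tilde f$ on a basis are
\[
\begin{array}{c|ccc}
f&\tilde f(-2,-2)&\tilde f(-2,2)&\tilde f(2,2)\\\hline
x_1-x_2&2&-2&2\\
x_1^2-x_2^2&-8&0&8\\
x_1^2x_2-x_1x_2^2&8&-8&8
\end{array}
\]
and \eqref{split} vanishes in each row. For $n=3$ the polynomial $f$ is a multiple of $\Delta$, and
\[
\tilde\Delta=(x_1-x_2+2)(x_2-x_3+2)(x_1-x_3+4)-4.
\]
The values in \eqref{split} are $12,-4,-4,12$, so the sum vanishes again.

Only $n_1=\dots=n_k=1$ remains. By \eqref{harmonic}, these terms add up to
\[
\sum_\pm\Delta_C(d_1\pm2,\dots,d_k\pm2)=\prod_i(e^{2\partial_i}+e^{-2\partial_i})\,\Delta_C(d)=2^k\Delta_C(d).\qedhere
\]
\end{proof}

\subsection{Continuation and extrapolation}

Let $f$ be holomorphic near the closed unit disc, with maximum modulus $\|f\|$ on that disc. Let $x_1,\dots,x_N$ have modulus at most $1/8$ and mutual distances at least $\eta\in(0,1)$. Let $\tilde f$ be the polynomial of degree less than $N$ which interpolates data within $\vartheta$ of the values $f(x_j)$. Then
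\begin{equation}\label{interp}
\sup_{|x|\le1/8}|f(x)-\tilde f(x)|\le2^{1-N}\|f\|+N\eta^{-N}\vartheta.
\end{equation}
Indeed, for exact data the error is given by Hermite's formula
\[
\oint_{|w|=1}\frac{f(w)}{w-x}\prod_j\frac{x-x_j}{w-x_j}\frac{\d w}{2\pi\ii},
\]
where each ratio in the product has modulus at most $2/7$. The second term in \eqref{interp} comes from bounding the Lagrange basis polynomials. By Cauchy's estimate, the Taylor coefficients of order $j$ differ by at most $8^j$ times the bound in \eqref{interp}.

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Choose a radius of polynomial size which exceeds eight times the moduli of $x$ and of the endpoints, and rescale it to $1$. Use $N$ equally spaced nodes in the interval. Then $\|f\|\le e^{\poly}$ and $\eta\ge1/(N\poly)$. In \eqref{interp} we take first $N$ and then $\log(1/\vartheta)$ polynomially large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
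Put $f(x)=e^{d\cdot x}\prod_{i<j}C(x_i,x_j)$. With $\tau=1/K$, the substitution $x=\ii\tau\theta$ gives
\begin{equation}\label{rescaled}
(2\pi)^k\ii^{-\nu}K^{k+\nu}I_K(d)=\int\Delta(\theta)f(\ii\tau\theta)\prod_jg(\ii\tau\theta_j)\Phi(\ii\tau\theta_j)^{1/\tau^2}\d\theta.
\end{equation}
Let $N\ge S$ be larger than a suitable constant, and let $\Psi(\tau)$ be the same integral over the cube $[-N,N]^k$. For $\theta$ in the cube and complex $|\tau|\le2N^{-3}$, the exponent
\[
\tau^{-2}\log\Phi(\ii\tau\theta_j)=-\sigma^2\theta_j^2/2+O(|\tau||\theta_j|^3)
\]
is holomorphic in $\tau$, and its error term is bounded. The factors $C$, $g$ and $e^{\ii\tau d_j\theta_j}$ are bounded too. Since $|\Delta(\theta)|\le e^{k\sum_j|\theta_j|}$, the function $\Psi$ is holomorphic in this disc with $|\Psi|\le e^{O(k^3)}$. For $\tau=1/K$ with $K\ge N^3$, the assumptions on $\Gamma$ show that \eqref{rescaled} differs from $\Psi(\tau)$ by at most $e^{O(k^3)-cN^2/2}$.

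Take $K_j=8N^3+j$ for $j=1,\dots,N$, and interpolate the values \eqref{rescaled} at $\tau=1/K_j$. In the variable $N^3\tau$, the bound \eqref{interp} applies with $\eta=1/(81N^3)$. We obtain $[\tau^\nu]\Psi$ as a linear combination of the $I_{K_j}(d)$, with coefficients independent of $d$, up to an error
\begin{equation}\label{err}
(8N^3)^\nu e^{O(k^3)}\Big(2^{-N}+N(81N^3)^Ne^{-cN^2/2}\Big).
\end{equation}

It remains to identify $[\tau^\nu]\Psi$. Write $f=\sum_jf_j$ with $f_j$ homogeneous of degree $j$. The cube and the product in \eqref{rescaled} are symmetric in $\theta$, so $f_j$ may be replaced by its antisymmetrization. This is zero for $j<\nu$. For $j=\nu$ it is $\Delta$ times the constant $\Delta(\partial)f_\nu/\Delta(\partial)\Delta$. We have $\Delta(\partial)\Delta=\prod_{j=1}^kj!$ and
\[
\Delta(\partial)f_\nu=\Delta(\partial_x)f\big|_{x=0}=\prod_{i<j}C(\partial_{d_i},\partial_{d_j})\,\Delta(\partial_x)e^{d\cdot x}\big|_{x=0}=\Delta_C(d).
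\]
In particular $|\Delta_C(d)|\le e^{\poly(k+S)}$ by Cauchy's estimate. It follows that
\[
[\tau^\nu]\Psi=\frac{\ii^\nu\Delta_C(d)}{\prod_{j=1}^kj!}\int_{[-N,N]^k}\Delta(\theta)^2e^{-\sigma^2|\theta|^2/2}\,\d\theta.
\]
The integral over $\R^k$ is the GUE normalization $(2\pi)^{k/2}\sigma^{-k^2}\prod_{j=1}^kj!$. So $[\tau^\nu]\Psi$ equals $\ii^\nu(2\pi)^{k/2}\sigma^{-k^2}\Delta_C(d)$ up to an error $e^{\poly(k+S)-\sigma^2N^2/4}$. This error and \eqref{err} are small enough for a suitable $N=\poly(k+S+\ell)$.
\end{proof}

\subsection{Transforms and determinants}

\begin{proof}[Proof of Lemma~\ref{lem:invert}]
Write $c=c_q\in(q,1)$ and $f(x)=1/(-cq^x;q)_\infty\in[0,1]$. Ramanujan's ${}_1\psi_1$ summation~\cite[Section~5.2]{GR04} gives for $0<|u|<1$
\[
\sum_{x\in\Z}f(x)u^x=\frac{(q;q)_\infty(-cu;q)_\infty(-q/(cu);q)_\infty}{(-c;q)_\infty(-q/c;q)_\infty(u;q)_\infty}.
\]
The reciprocal of the right-hand side is holomorphic in $q/c<|u|<1/c$. Its Laurent coefficients $\rho_j$ therefore decay exponentially in $|j|$, and they can be computed by the trapezoidal rule on the unit circle. Multiplying the two series gives $\sum_j\rho_jf(x-j)=\mathbf 1_{x=0}$. Hence
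\[
\P_y(x_n(t)=s)=\sum_{j\in\Z}\rho_j\,\E_yf(x_n(t)-s-j),
\]
and $O(\ell)$ terms give accuracy $2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It is enough to show that these determinants and Pfaffians can be computed. The Fredholm determinant is the sum of the principal minors $\det\mathcal K_I$ over finite sets $I$. Let $j=|I|$ and $\Sigma=\sum_{i\in I}i\ge j^2/2$. By \eqref{effective},
\[
|\det\mathcal K_I|\le j!\,e^{Pj-2\Sigma/P}\le e^{\poly(P)}e^{-\Sigma/P}.
\]
The sum of $e^{-\Sigma/P}$ over the sets containing an element larger than $N$ is at most $Pe^{P-N/P}$. Hence truncation to an $N\times N$ matrix with $N=\poly(P+\ell)$ causes an error less than $2^{-\ell}$. The terms of a Fredholm Pfaffian have modulus $|\det\mathcal K_I|^{1/2}$, so the same argument applies to it. Finite determinants and Pfaffians can be evaluated in polynomial time.
\end{proof}

\end{document}
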